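\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\O{{\mathcal O}}
\def\D{{\mathcal D}}
\def\C{{\mathcal C}}
\def\L{{\bf L}}
\def\v{\vskip 1em}
\def\endproof{\hfill$\square$\goodbreak}

\begin{document}
\title{\bf A Short Proof of the Asymptotics at Generic Singularities
of a Nonlinear Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the equation $u_{tt}-c(u)\big(c(u)u_x\big)_x=0$, Bressan, Huang, and Yu
described a generic conservative solution near each of its three types of
singular points. We deduce their three expansions from a single estimate: near
any singular point of finite order, the solution is a sum of two traveling
waves, up to a remainder of explicit higher order. The proof uses only
integration along characteristics and one mixed second derivative.
\end{abstract}

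\section{Introduction}
We consider the variational wave equation
\begin{equation}\label{wave}
u_{tt}-c(u)\big(c(u)u_x\big)_x~=~0\,,
\end{equation}
which arises in the theory of nematic liquid crystals, with smooth initial data
\begin{equation}\label{data}
u(x,0)~=~u_0(x)\,,\qquad\qquad u_t(x,0)~=~u_1(x)\,.
\end{equation}
The gradient of the solution can become unbounded in finite time \cite{GHZ}.
The solution can nevertheless be continued as a unique conservative solution
\cite{BCZ,BZ,HR}, and for generic data its singularities lie on finitely many
characteristic curves in each bounded time interval \cite{BC}.

The main result of Bressan, Huang, and Yu \cite[Theorem~3]{BHY} gives the
asymptotic form of $u$ at a point on a singular curve, at a point where two
such curves begin or end, and at a point where two of them cross. The three
cases are proved separately. In each case $u,x,t$ are expanded in the
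characteristic coordinates $X,Y$, with derivatives computed up to order five in
the second case, and the degenerate expansions of $x,t$ are then inverted.
The same method has been applied to equations of Novikov type \cite{HLY,KR} and
to the Euler equations \cite{CHS}. For equations of Hunter--Saxton and
Camassa--Holm type, Armstrong, Chen, Huang, and Shen \cite{ACHS} shorten the
computations by using powers of the characteristic label as new variables, and
Kim and Kwon \cite{KK} obtain the H\"older exponents from the order of the zeros
of the inverse slope. For (\ref{wave}) we know of no proof other than the
original one.

The purpose of this note is to give a simpler proof, which handles the three
cases together. We restrict $u$ to the two characteristics through the singular
point. This gives two functions of one variable, which are smooth after taking
a suitable odd root of that variable. We then show that d'Alembert's formula,
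with these two profiles and with the wave speed frozen at the singular point,
approximates $u$ in a full neighborhood (Proposition~1). Each of the three
expansions follows from Taylor's formula in one variable. No map of the plane
has to be expanded and inverted, and no derivative of order higher than two has
to be computed. The same estimate covers degenerate singular points of any
finite order, and refines two of the three expansions.

Some ingredients have earlier sources. The freedom to relabel characteristics
is pointed out in \cite[Remark~3]{BC}, and our choice of labels is similar in
spirit to the change of variables in \cite{ACHS}. Monotonicity along horizontal
and vertical segments of the $X$-$Y$ plane is used in \cite{BZ} to show that $u$
is a well defined function of $x,t$; here it is used quantitatively. An equation
for $u_{XY}$, in other variables, is part of the system in \cite{HR}.

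Section~2 recalls the characteristic coordinates and the meaning of generic
data. Section~3 contains the statement of the theorem and its proof. The
separate result of \cite{BHY} on dissipative solutions is not discussed here.

\section{Review of the equations}
As in \cite{BC,BHY}, the wave speed is subject to the following hypothesis.
\begin{itemize}
\item[{\bf (A)}] The function $c$ is smooth and bounded below by a positive
constant, $c'/c$ is bounded, and $c'$, $c''$ have no common zero.
\end{itemize}
Following \cite{BZ}, set
$$R\doteq u_t+c(u)u_x\,,\qquad S\doteq u_t-c(u)u_x\,,\qquad
w\doteq2\arctan R\,,\qquad z\doteq2\arctan S\,.$$
Let $X$ and $Y$ label the backward and the forward characteristics. With two
auxiliary unknowns $p,q$, and writing $c=c(u)$, the equation (\ref{wave}) becomes
\begin{align}
u_X&=\frac{\sin w}{4c}\,p\,, & u_Y&=\frac{\sin z}{4c}\,q\,,\label{u}\\
w_Y&=\frac{c'}{8c^2}(\cos z-\cos w)\,q\,, &
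z_X&=\frac{c'}{8c^2}(\cos w-\cos z)\,p\,,\label{wz}\\
p_Y&=\frac{c'}{8c^2}(\sin z-\sin w)\,pq\,, &
q_X&=\frac{c'}{8c^2}(\sin w-\sin z)\,pq\,,\label{pq}\\
t_X&=\frac{p}{2c}\cos^2\frac w2\,, & t_Y&=\frac{q}{2c}\cos^2\frac z2\,,\label{t}\\
x_X&=c\,t_X\,, & x_Y&=-c\,t_Y\,.\label{x}
\end{align}
At the point $(X,Y)=(s,-s)$ one prescribes
\begin{equation}\label{bd}
(u,w,z,p,q,x,t)~=~\big(u_0(s),\ 2\arctan R,\ 2\arctan S,\ 1+R^2,\ 1+S^2,\ s,\ 0\big),
\end{equation}
where $R,S$ are computed from (\ref{data}) at $x=s$. Identities such as $w=\pi$
are always meant modulo $2\pi$. We write
$$\Lambda(X,Y)~\doteq~\big(x(X,Y),\,t(X,Y)\big).$$
The next two results fix the setting. The first is from \cite{BZ,BCZ}; for
smoothness see \cite[Remark~1]{BC}. The second is proved in \cite{BC}, and is
quoted in the form recalled in \cite{BHY}.
\v
{\bf Theorem 1.} {\it Assume {\bf (A)}, and let
$(u_0,u_1)\in H^1(\R)\times\L^2(\R)$ be of class $\C^\infty$. Then
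(\ref{u})--(\ref{bd}) has a unique solution on $\R^2$. It is of class $\C^\infty$,
with $p,q>0$. The range of the map $(X,Y)\mapsto(x,t,u)$ is the graph of the
conservative solution of (\ref{wave})-(\ref{data}).}
\v
{\bf Theorem 2.} {\it Assume {\bf (A)} and fix $T>0$. There is an open dense set
$\D\subset(\C^3\cap H^1)\times(\C^2\cap\L^2)$ such that, for data in $\D$, the
following implications hold at all points where $0\le t(X,Y)\le T$:
\begin{equation}\label{gen}
\begin{array}{lll}
w=\pi,\ \ w_X=0&\quad\Longrightarrow\quad& w_{XX}\ne0,\ \ z\ne\pi,\ \ c'(u)\ne0,\\[1mm]
z=\pi,\ \ z_Y=0&\quad\Longrightarrow\quad& z_{YY}\ne0,\ \ w\ne\pi,\ \ c'(u)\ne0.
\end{array}
\end{equation}}

We shall need one consequence of the system. Differentiating the first equation
in (\ref{u}) with respect to $Y$ gives
$$u_{XY}=\frac{c'pq}{32c^3}\Big[\cos w(\cos z-\cos w)+\sin w(\sin z-\sin w)
-2\sin w\sin z\Big]=-\frac{c'pq}{16c^3}\,\sin^2\frac{w+z}2\,.$$
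Since $|\sin\frac{w+z}2|\le|\cos\frac w2|+|\cos\frac z2|$, it follows from
(\ref{t}) that, on compact sets,
\begin{equation}\label{uXY}
|u_{XY}|~\le~C\,(t_X+t_Y)\,.
\end{equation}

\section{Singularities of conservative solutions}
Fix a point $P=(X_0,Y_0)$. Let $(x_0,t_0)=\Lambda(P)$, $u_*=u(P)$, $c_*=c(u_*)$,
and define
$$\xi\doteq c_*(t-t_0)+(x-x_0),\qquad \eta\doteq c_*(t-t_0)-(x-x_0),\qquad
r\doteq|x-x_0|+|t-t_0|.$$
Fractional powers of $\xi$ and $\eta$ are formed with real odd roots.

We say that $P$ has {\it order} $(m,n)$ if $\cos\frac{w(X,Y_0)}2$ has a zero of
order exactly $m$ at $X_0$, and $\cos\frac{z(X_0,Y)}2$ has a zero of order exactly
$n$ at $Y_0$. Order $0$ means that the function does not vanish there.
By (\ref{gen}), for generic data a point where $w=\pi$ belongs to one of three types.
\begin{itemize}
\item[{\bf (1)}] $w_X\ne0$ and $z\ne\pi$. The order is $(1,0)$.
\item[{\bf (2)}] $w_X=0$. Then $w_{XX}\ne0$ and $z\ne\pi$, so the order is $(2,0)$.
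\item[{\bf (3)}] $z=\pi$. Then $w_X\ne0$ and $z_Y\ne0$, so the order is $(1,1)$.
\end{itemize}
Points where $z=\pi$ are treated in the same way, with $\xi$ and $\eta$ exchanged.
\v
{\bf Theorem 3} (Bressan, Huang, and Yu). {\it Assume {\bf (A)}, and let
$(u_0,u_1)\in\D$ be of class $\C^\infty$. Let $w(P)=\pi$ and $0\le t_0\le T$. In a
neighborhood of $(x_0,t_0)$, the conservative solution has the following form.
\begin{itemize}
\item[(i)] If $P$ is of Type 1, one singular curve passes through $(x_0,t_0)$.
For some constants $a\ne0$, $b_1$, $b_2$,
\begin{equation}\label{T1}
u(x,t)~=~u_*-a\,\xi^{2/3}+b_1(x-x_0)+b_2(t-t_0)+\O(1)\cdot r^{4/3}.
\end{equation}
\item[(ii)] If $P$ is of Type 2, two singular curves originate at $(x_0,t_0)$ when
$c'(u_*)w_{XX}(P)<0$, and terminate there when $c'(u_*)w_{XX}(P)>0$. In both cases,
for some $a\ne0$,
\begin{equation}\label{T2}
u(x,t)~=~u_*+a\,\xi^{3/5}+\O(1)\cdot r^{4/5}.
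\end{equation}
\item[(iii)] If $P$ is of Type 3, two singular curves cross at $(x_0,t_0)$.
For some $a_1\ne0$ and $a_2\ne0$,
\begin{equation}\label{T3}
u(x,t)~=~u_*+a_1\,\xi^{2/3}+a_2\,\eta^{2/3}+\O(1)\cdot r\,.
\end{equation}
\end{itemize}}

{\bf Remark 1.} In the statement of \cite[Theorem~3]{BHY}, the condition for the
two curves in (ii) to originate is written as $w_{XX}>0$. The proof given there
uses $w_{XX}/w_Y<0$, which is equivalent to our condition. The factor $c'(u_*)$
cannot be dropped: replacing $u$ by $-u$ and $c(u)$ by $c(-u)$ reverses the sign
of $w_{XX}$ and leaves the singular curves unchanged.

\subsection{Approximation by two traveling waves.}
All three parts of the theorem rest on the following statement, which does not
require generic data.
\v
{\bf Proposition 1.} {\it In the setting of Theorem~1, let $P$ have finite order
$(m,n)$. Set
$$M=2m+1,\quad N=2n+1,\quad \alpha=\frac{m+1}M,\quad\beta=\frac{n+1}N,\quad
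\sigma=\min\big\{\alpha(1+\beta),\ \beta(1+\alpha)\big\}.$$
Then $\Lambda$ is a homeomorphism from a neighborhood of $P$ onto a neighborhood
of $(x_0,t_0)$. Moreover, there are smooth functions $f,g$, vanishing at the
origin, such that for $r$ small
\begin{equation}\label{dal}
u(x,t)~=~u_*+f\big(\xi^{1/M}\big)+g\big(\eta^{1/N}\big)+\O(1)\cdot r^\sigma.
\end{equation}
The zero of $f$ has order exactly $m+1$ if $m\ge1$, and the zero of $g$ has order
exactly $n+1$ if $n\ge1$.}
\v
{\bf Proof.} After a translation, $P$ and $\Lambda(P)$ are both the origin. We
write $A\lesssim B$ if $A\le CB$ with a constant $C$ that is uniform near $P$.
Note that $\alpha,\beta\le1$, so that $\sigma\le\min\{2\alpha,2\beta\}$.
By (\ref{x}),
\begin{equation}\label{xi}
\xi_X=(c_*+c)\,t_X\,,\quad \xi_Y=(c_*-c)\,t_Y\,,\qquad
\eta_X=(c_*-c)\,t_X\,,\quad \eta_Y=(c_*+c)\,t_Y\,.
\end{equation}

{\bf 1.} We first choose the labels and the profiles. On the $X$-axis,
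$\xi_X\ge0$ has a zero of order exactly $2m$. Hence $\xi(X,0)=X^Mh(X)$ with $h$
smooth and positive near $0$. Take $Xh(X)^{1/M}$ as a new coordinate in place of
$X$, and do the same for $Y$, using $\eta$. This relabeling preserves the system
(\ref{u})--(\ref{x}), with $p,q$ multiplied by smooth positive factors, and it
does not change $(m,n)$. We may therefore assume that
\begin{equation}\label{norm}
\xi(X,0)~=~X^M,\qquad\qquad\eta(0,Y)~=~Y^N.
\end{equation}
Define $f(X)\doteq u(X,0)-u_*$ and $g(Y)\doteq u(0,Y)-u_*$. Since
$\sin w=2\sin\frac w2\cos\frac w2$, the equations (\ref{u}) give the last
assertion of the proposition, and for all $m,n\ge0$ they give
\begin{equation}\label{fg}
|f'(X)|~\lesssim~|X|^m,\qquad\qquad|g'(Y)|~\lesssim~|Y|^n.
\end{equation}

{\bf 2.} Let $Q$ be a closed square centered at $P$, so small that
$\partial_X^m\cos\frac w2$ and $\partial_Y^n\cos\frac z2$ have no zeros in $Q$.
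Join two points of $Q$ by a horizontal and a vertical segment, in either order.
Let $\tau_1$ be the increment of $t$ along the horizontal segment, and $\tau_2$
its increment along the vertical one. Since $t_X,t_Y\ge0$, by (\ref{x}) and the
mean value theorem for integrals the total increments of $t$ and $x$ are
$$\Delta t~=~\tau_1+\tau_2\,,\qquad\qquad\Delta x~=~c_1\tau_1-c_2\tau_2\,,$$
where $c_1,c_2$ are values of $c(u)$ on $Q$. Solving for $\tau_1,\tau_2$, we find
\begin{equation}\label{tau}
|\tau_1|+|\tau_2|~\lesssim~|\Delta x|+|\Delta t|\,.
\end{equation}
By (\ref{t}) and the choice of $Q$, the derivative $t_X$ cannot vanish identically
on a horizontal segment of positive length, nor $t_Y$ on a vertical one. Thus
$\tau_1=\tau_2=0$ only if the two points coincide, and (\ref{tau}) shows that
$\Lambda$ is one-to-one on $Q$. By invariance of domain (a continuous injection of
an open subset of $\R^2$ into $\R^2$ is an open map), the first assertion follows.
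\v
{\bf 3.} Now let $(x,t)=\Lambda(X,Y)$ with $(X,Y)\in Q$ and $r$ small. Let $K$ be
the rectangle with sides parallel to the axes and opposite corners $P$ and
$(X,Y)$. Applying (\ref{tau}) to both paths along its sides, we see that
$|t|\lesssim r$ at the four corners. Since $t$ is monotone in each variable,
\begin{equation}\label{tK}
\sup_K|t|~\lesssim~r\,.
\end{equation}
In particular, by (\ref{xi}) and (\ref{norm}),
$|X|^M\lesssim|t(X,0)|\lesssim r$, and likewise $|Y|^N\lesssim r$. In (\ref{uXY}),
integrate $t_X$ first in $X$ and $t_Y$ first in $Y$. By (\ref{tK}) this yields
\begin{equation}\label{mixed}
\iint_K|u_{XY}|~\lesssim~r\big(|X|+|Y|\big)~\lesssim~r^{2\alpha}+r^{2\beta}.
\end{equation}
At every point of $K$, the integral in (\ref{mixed}) bounds $|u-u_*-f-g|$. Hence
\begin{equation}\label{split}
u(X,Y)~=~u_*+f(X)+g(Y)+\O(1)\cdot r^\sigma,
\end{equation}
and also, by (\ref{fg}),
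\begin{equation}\label{osc}
\sup_K|u-u_*|~\lesssim~|X|^{m+1}+|Y|^{n+1}+r~\lesssim~|X|^{m+1}+r^\beta.
\end{equation}

{\bf 4.} It remains to replace $X$ in (\ref{split}) by $s\doteq\xi^{1/M}$. Let
$L\doteq\max\{|s|,|X|\}$, so that $L\lesssim r^{1/M}$. Integrating
$\xi_Y=(c_*-c)\,t_Y$ from $(X,0)$ to $(X,Y)$, and using (\ref{tK}) and (\ref{osc}),
we obtain
\begin{equation}\label{drift}
|s^M-X^M|~=~\big|\xi(X,Y)-\xi(X,0)\big|~\lesssim~r\,\big(L^{m+1}+r^\beta\big).
\end{equation}
If $L^M\le r^{1+\beta}$, then (\ref{fg}) gives at once
$|f(s)-f(X)|\lesssim L^{m+1}\le r^{\alpha(1+\beta)}$.

Suppose that $L^M>r^{1+\beta}$. Since $M$ is odd, $1-\theta^M\ge\frac12(1-\theta)$
for $|\theta|\le1$, and therefore $|s^M-X^M|\ge\frac12L^{2m}|s-X|$. By (\ref{fg})
and (\ref{drift}),
$$|f(s)-f(X)|~\lesssim~L^m|s-X|~\lesssim~rL+r^{1+\beta}L^{-m}
~\lesssim~r^{2\alpha}+r^{\alpha(1+\beta)}.$$
In both cases $|f(\xi^{1/M})-f(X)|\lesssim r^\sigma$. Exchanging the roles of the
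two families of characteristics, we also get
$|g(\eta^{1/N})-g(Y)|\lesssim r^\sigma$. Together with (\ref{split}), this proves
(\ref{dal}).
\endproof

\subsection{Points on a singular curve.}
We begin with two observations that apply near a point of any of the three types.

First, $\det D\Lambda=2c\,t_Xt_Y$. Hence $u(x,t)$ is smooth at the image of each
point where $w\ne\pi$ and $z\ne\pi$. There (\ref{u}), (\ref{t}), (\ref{x}) give
$u_t+cu_x=\tan\frac w2$ and $u_t-cu_x=\tan\frac z2$. By the choice of $Q$ such
points are dense in $Q$, so the gradient of $u$ is unbounded near the image of
every other point. Since $\Lambda$ is a local homeomorphism, the singular set near
$(x_0,t_0)$ is exactly the image of the part of $\{w=\pi\}\cup\{z=\pi\}$ near $P$.

Second, along a smooth arc of $\{w=\pi\}$ we have $t_X=x_X=0$, hence
\begin{equation}\label{arc}
dt~=~t_Y\,dY\,,\qquad\qquad dx~=~-c(u)\,dt\,.
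\end{equation}
Suppose that $Y$ is strictly monotone on the arc, and that $z=\pi$ at no more than
one of its points. Then $t$ increases strictly with $Y$, and the image of the arc
is a backward characteristic $x=\gamma(t)$, with $\dot\gamma=-c(u)$. In the same
way, arcs of $\{z=\pi\}$ give forward characteristics.

Now let $P$ be of Type 1. Since $w_X\ne0$, the set $\{w=\pi\}$ is locally a graph
over the $Y$-axis, and by (\ref{arc}) its image is one backward characteristic
through $(x_0,t_0)$. Proposition~1 applies with $M=3$, $N=1$, $\sigma=4/3$, and
Taylor's formula gives
$$f\big(\xi^{1/3}\big)=-a\,\xi^{2/3}+b\,\xi+\O(1)\cdot r^{4/3},\qquad\qquad
g(\eta)=\tilde b\,\eta+\O(1)\cdot r^2,$$
with $a\ne0$. As $\xi,\eta$ are linear in $x-x_0$ and $t-t_0$, this proves (i).

\subsection{Points where a pair of singular curves begins or ends.}
Let $P$ be of Type 2. Proposition~1 applies with $M=5$, $N=1$, $\sigma=6/5$. Here
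$$f\big(\xi^{1/5}\big)=a\,\xi^{3/5}+\O(1)\cdot r^{4/5},\qquad\qquad
g(\eta)=\O(1)\cdot r,$$
with $a\ne0$, which gives (\ref{T2}).

By (\ref{wz}) and (\ref{gen}), $w_Y(P)$ is nonzero and has the sign of $c'(u_*)$.
Thus $\{w=\pi\}$ is locally a graph $Y=\phi(X)$, with
$$\phi'(X_0)~=~0\,,\qquad\qquad\phi''(X_0)~=~-\frac{w_{XX}(P)}{w_Y(P)}~\ne~0\,.$$
By (\ref{arc}), each of the two halves $X\le X_0$ and $X\ge X_0$ of this graph is
mapped onto a backward characteristic having $(x_0,t_0)$ as an endpoint. The two
curves have no other common point, because $\Lambda$ is one-to-one. Since $t$
increases with $Y$ along them, both lie in $\{t\ge t_0\}$ if $\phi''(X_0)>0$, and
both lie in $\{t\le t_0\}$ if $\phi''(X_0)<0$. This proves (ii).

\subsection{Points where singular curves of opposite families meet.}
Let $P$ be of Type 3. Proposition~1 applies with $M=N=3$, $\sigma=10/9$. Here
$$f\big(\xi^{1/3}\big)=a_1\,\xi^{2/3}+\O(1)\cdot r,\qquad\qquad
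g\big(\eta^{1/3}\big)=a_2\,\eta^{2/3}+\O(1)\cdot r,$$
with $a_1,a_2\ne0$, which gives (\ref{T3}).

At $P$ we have $w_X\ne0$ and $z_Y\ne0$, while $w_Y=z_X=0$ by (\ref{wz}). Hence
$\{w=\pi\}$ is a graph over the $Y$-axis, $\{z=\pi\}$ is a graph over the $X$-axis,
and the two graphs are transversal, so that locally they meet only at $P$. By
(\ref{arc}) and its analogue for $\{z=\pi\}$, their images pass through
$(x_0,t_0)$ with speeds $-c_*$ and $c_*$, and therefore cross. This proves (iii),
and Theorem~3 is established.
\endproof
\v
{\bf Remark 2.} Keeping more terms of $f$ and $g$, one obtains from (\ref{dal})
the sharper expansions
\begin{align*}
u&=u_*+a\,\xi^{3/5}+\tilde a\,\xi^{4/5}+b\,\xi+\tilde b\,\eta+\O(1)\cdot r^{6/5}
&&\hbox{(Type 2)},\\
u&=u_*+a_1\,\xi^{2/3}+a_2\,\eta^{2/3}+b\,\xi+\tilde b\,\eta+\O(1)\cdot r^{10/9}
&&\hbox{(Type 3)}.
\end{align*}

{\bf Remark 3.} The leading coefficient can be read off on the line $Y=Y_0$, in
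the original labels. Let $m\ge1$, $k=\partial_X^mw(P)/m!$, and $p_*=p(P)$. On this
line, (\ref{u}), (\ref{t}), (\ref{xi}) give
$$u-u_*~\sim~-\frac{p_*k}{4c_*(m+1)}\,(X-X_0)^{m+1},\qquad\qquad
\xi~\sim~\frac{p_*k^2}{4M}\,(X-X_0)^M.$$
The coefficient of $\xi^\alpha$ in (\ref{dal}) is therefore
$$-\frac{p_*k}{4c_*(m+1)}\left(\frac{4M}{p_*k^2}\right)^{\alpha}.$$

\end{document}
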